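\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\FFF}{\mathbb F}
\newcommand{\QQQ}{\mathbb Q}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hF}{\hat F}
\newcommand{\bL}{\bar L}
\newcommand{\bLa}{\bar\Lambda}

\begin{document}
\title{The question of Schur for a single prime and permutation
polynomials beyond the Weil bound}
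\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial of degree $n$ which permutes a field with $q\ge n^4$
elements is exceptional. This consequence of Weil's bound is the
quantitative form of the solution of Schur's problem. We lower the
exponent to $3$ for prime fields: if $p>n(n-1)^2$, then every
permutation polynomial of degree $n$ over $\FFF_p$ is a composition of
linear and Dickson polynomials. More generally, we determine the linear
relations between exponential sums of polynomials of degree $n$ in a
range of the same order.

The proof uses neither Weil's bound nor the classification of the finite
simple groups. We lift the polynomials to characteristic $0$ and express
the number of preimages of a point as a Frobenius trace. The genus $0$
condition, combined with Frobenius descent for suitable lattices, shows
that a trace which vanishes at the rational points is divisible by every
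power of $p$.

An example shows that no exponent less than $3$ works for all finite
fields.
\end{abstract}

\section{Introduction}

Schur \cite{Schur} asked in 1923 which polynomials $f\in\ZZZ[X]$ permute
$\ZZZ/p\ZZZ$ for infinitely many primes $p$. Fried \cite{Fried} showed
that they are built from linear polynomials and the Dickson polynomials
$D_\ell(a,X)$, where $D_\ell(a,Y+a/Y)=Y^\ell+(a/Y)^\ell$. The modern
proofs work with one prime at a time, provided that this prime is large
compared to the degree. They rest on the following notion.

\begin{Definition}
A polynomial $f\in\FFF_q[X]$ is \emph{exceptional} if the scalar
multiples of $X-Y$ are the only absolutely irreducible factors of
$f(X)-f(Y)$ in $\FFF_q[X,Y]$.
\end{Definition}

Exceptional polynomials permute $\FFF_q$. Thus Schur's problem has two
parts. One has to classify the exceptional maps, and one has to find out
for which $q$ a permutation of given degree must be exceptional.

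There has been much progress on the first part. Guralnick, M\"uller and
Saxl \cite{GMS} treated rational functions over number fields. For
polynomials over finite fields see \cite{FGS}, \cite{GRZ}, and the
recent preprint \cite{Fan}. The second part, which amounts to estimating
the constant $C$ in \cite[Section 2.7]{GMS}, has depended on one
argument since the work of Davenport and Lewis \cite{DL} and Cohen
\cite{Cohen}. One applies Weil's bound to the curve $f(X)=f(Y)$, with
the following result (see \cite{Gathen}, \cite{Zieve}, \cite{CG}).

\begin{Theorem}\label{weil}
If $f\in\FFF_q[X]$ has degree $n$ and permutes $\FFF_q$, and $q\ge n^4$,
then $f$ is exceptional.
\end{Theorem}

A version for covers of curves is given in \cite{GTZ}. The exponent $4$
is the limit of the method. The curve $(f(X)-f(Y))/(X-Y)=0$ usually has
genus about $n^2/2$, so Weil's bound guarantees no rational point if $q$
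is much smaller than $n^4$. As far as we know, no smaller exponent has
been obtained for general polynomials, even over prime fields. Our main
result is

\begin{Theorem}\label{main}
Let $p$ be a prime, and let $f\in\FFF_p[X]$ have degree $n\ge2$, where
\[
p>n(n-1)^2 .
\]
Then the following are equivalent.
\begin{itemize}
\item[(i)] $f$ permutes $\FFF_p$.
\item[(ii)] $f$ is exceptional.
\item[(iii)] $f$ is a composition of linear polynomials over $\FFF_p$,
  of monomials $X^\ell$ with $\ell$ a prime not dividing $p-1$, and of
  Dickson polynomials $D_\ell(a,X)$ with $a\in\FFF_p^\star$ and $\ell$ a
  prime not dividing $p^2-1$.
\end{itemize}
In particular, if $n$ is even then $f$ does not permute $\FFF_p$.
\end{Theorem}

The polynomial $f$ permutes $\FFF_p$ if and only if the exponential sum
\[
S(f)=\sum_{x\in\FFF_p}\exp(2\pi\sqrt{-1}\,f(x)/p)
\]
vanishes. Our method determines all linear relations between such sums.
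To state this, let $f_1,\dots,f_m\in\FFF_p[X]$ have degree $n<p$, and
let $t$ be a transcendental. Denote by $A$ the Galois group of
$\prod_i(f_i(X)-t)$ over $\FFF_p(t)$, and by $G$ the subgroup which
fixes the constants of the splitting field. Let $\cC$ be the coset of
$G$ which acts as the $p$-th power map on these constants. For
$\psi\in A$ let $\chi_i(\psi)$ be the number of roots of $f_i(X)-t$
fixed by $\psi$. For $c\in\FFF_p$ let $N_i(c)$ be the number of
$x\in\FFF_p$ with $f_i(x)=c$.

\begin{Theorem}\label{relations}
Let $f_1,\dots,f_m\in\FFF_p[X]$ have degree $n\ge2$, where
$p>m^2n(n-1)^2$. For $a_1,\dots,a_m\in\ZZZ$ the following are
equivalent.
\begin{itemize}
\item[(i)] $\sum_ia_iS(f_i)=0$.
\item[(ii)] $\sum_ia_i(N_i(c)-1)=0$ for all $c\in\FFF_p$.
\item[(iii)] $\sum_ia_i(\chi_i(\psi)-1)=0$ for all $\psi\in\cC$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{indep}
In the situation of Theorem \ref{relations}, suppose that $n\ge3$, that
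each $f_i$ has geometric monodromy group $S_n$, and that no two of the
$f_i$ are related by a substitution $X\mapsto\alpha X+\beta$ over
$\FFF_p$. Then $S(f_1),\dots,S(f_m)$ are linearly independent over
$\QQQ$.
\end{Corollary}

We do not claim that the exponent $3$ is best possible for prime fields.
For even $n$, Mullen \cite{Mullen} has proposed a bound which is
quadratic in $n$, and we do not reach that. Nor do we improve Theorem
\ref{weil} for fields which are not prime. However, there can be no
quadratic version of Theorem \ref{weil}, because the best exponent valid
for all $q$ is at least $3$.

\begin{Proposition}\label{example}
For each power $n\ge16$ of $2$, the field with $n^3/8$ elements has a
permutation polynomial of degree $n$ which is not exceptional.
\end{Proposition}

The starting point of the proof goes back to Schur's paper. If $f$
permutes $\FFF_p$, then by Hermite's criterion about $p/n$ coefficients
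in an arithmetic progression vanish in the expansion at infinity of the
inverse function of $f$. In characteristic $0$, a Wronskian argument
shows that if more than about $n^2$ initial coefficients of such a
progression vanish, then all of them do. Batenkov and Binyamini
\cite{BB} proved a bound of this kind for polynomial moments. Comparing
$p/n$ with $n^2$ suggests the exponent $3$.

The difficulty is that the Wronskian may vanish modulo $p$, and the
monodromy group does not control this. We therefore lift $f$ to
characteristic $0$ and replace the obvious $p$-adic lattice by one on
which the Wronskian does not vanish modulo $p$. In Sections
\ref{S:descent} and \ref{S:genus} we show that the Frobenius descent of
this lattice still has the cohomological properties which express that
$f$ is a cover of genus $0$. In Section \ref{S:proof} we deduce that the
leading $p$-adic term of the Frobenius trace does not depend on the
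lift of Frobenius. So this term is a polynomial of degree less than $p$,
and it has too many zeros.

Several of the tools are classical. Frobenius descent is due to Cartier
(see \cite{Katz}), and its $p$-adic form appears in \cite{CD}. The
comparison of the reductions of two lattices follows Langton
\cite{Langton}, and the differential equation in Lemma \ref{okubo} is in
Okubo's normal form. Wan \cite{Wan} applied $p$-adic lifting to value
sets in a different way, and M\"uller \cite{Mueller} gave a proof of
Schur's conjecture which avoids Weil's bound.

\section{Arithmetic--geometric preparation}\label{S:prep}

Until the end of Section \ref{S:proof} we keep the hypothesis of Theorem
\ref{relations}. With $r=m(n-1)$ it reads
\begin{equation}\label{hyp}
p>nr^2 .
\end{equation}
In particular $p$ is odd, $p>n$, and $p>r$.

\subsection{The easy implications}\label{easy}

With $\zeta=\exp(2\pi\sqrt{-1}/p)$ we have
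$S(f_i)=\sum_c(N_i(c)-1)\zeta^c$. A rational linear combination of the
$\zeta^c$ vanishes if and only if all its coefficients are equal. As
$\sum_c(N_i(c)-1)=0$, conditions (i) and (ii) of Theorem \ref{relations}
are equivalent.

Next, $N_i(c)$ is the number of common orbits of a decomposition group
and its inertia group above $t=c$ on the roots of $f_i(X)-t$. By
\cite[Lemma 3.2]{GMS} this is the average of $\chi_i$ over the Frobenius
coset of the inertia group, which is contained in $\cC$. So (iii)
implies (ii). It remains to show that (ii) implies (iii).

\subsection{Lifting to characteristic $0$}

Let $k$ be an algebraic closure of $\FFF_p$, let $R$ be its ring of Witt
vectors, $K=R[1/p]$, and let $\varphi$ be the Frobenius automorphism of
$R$ and $K$.

\begin{Lemma}\label{lift}
Each $f_i$ lifts to a polynomial of degree $n$ in $\ZZZ_p[X]$ whose
critical values are Teichm\"uller elements of $R$.
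\end{Lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_s$ be the multiplicities of the distinct roots of
$f_i'$ in $k$. Fix lifts $\alpha,\beta\in\ZZZ_p$ of the two highest
coefficients of $f_i$. Consider the polynomials
$f=\alpha X^n+\beta X^{n-1}+\cdots$ with
$f'=n\alpha\prod_j(X-\xi_j)^{\mu_j}$. They are parametrized by the
constant term and the $\xi_j$, subject to one linear condition. So the
parameters form an affine space of dimension $s$ over $R$.

We claim that the map to $(f(\xi_1),\dots,f(\xi_s))$ is \'etale at the
point given by $f_i$. A tangent vector in the kernel yields
$\delta f\in k[X]$ of degree at most $n-2$ with $\delta f(\xi_j)=0$ and
\[
(\delta f)'=-f_i'\sum_j\frac{\mu_j\,\delta\xi_j}{X-\xi_j}.
\]
Since $p>n$, the polynomial $\delta f$ is divisible by
$\prod(X-\xi_j)^{\mu_j}$, which has degree $n-1$. Thus $\delta f=0$, and
then all $\delta\xi_j$ vanish. By Hensel's lemma there is a unique lift
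of the above form with Teichm\"uller critical values. By uniqueness it
is fixed by $\varphi$.
\end{proof}

From now on $f_i$ denotes this lift. Let $B\subset R$ be the set of all
critical values of the $f_i$. Its elements are distinct modulo $p$. For
$c\in B$ set
\[
r_c=\sum_i\bigl(n-\abs{f_i^{-1}(c)}\bigr),\qquad\text{so that}\qquad
\sum_{c\in B}r_c=r,
\]
where preimages are counted in an algebraic closure of $K$.

Let $F$ be the splitting field of $\prod_i(f_i(X)-t)$ over $K(t)$, let
$\Omega_i\subset F$ be the set of roots of $f_i(X)-t$, and let $\cZ$ be
the normalization of $\PP_R$ in $F$. The cover $\cZ\to\PP_R$ is Galois
of degree prime to $p$, and it is \'etale outside the disjoint sections
$t=c$ ($c\in B$) and $t=\infty$. By Abhyankar's lemma and Zariski's
connectedness theorem, $\cZ$ is smooth over $R$ with connected special
fiber $Z$, see \cite[XIII]{SGA1} or \cite[Section 3]{Fulton}. More
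precisely, the completed local ring of $\cZ$ at a closed point $P$ is
$R[[z]]$, where
\[
z^e=t-c\quad\text{($c$ a Teichm\"uller element)}\qquad\text{or}\qquad
z^n=1/t .
\]
Here $e=1$ if $c\notin B$. In the first case we call $P$ \emph{finite},
and each $x\in\Omega_i$ lies in $R[[z]]$. In the second case $zx$ is a
unit of $R[[z]]$.

The field $k(Z)$ is the splitting field of the reduced polynomials, so
we may identify $\Gal(F|K(t))$ with $G$. The $\abs G$ automorphisms of
$F$ which fix $t$ and extend $\varphi$ induce the same permutations of
the roots as the elements of $\cC$. Let $\Delta$ be the reduced divisor
above $t=\infty$. It has degree $\abs G/n$ on each fiber of $\cZ$.

\subsection{Lifts of Frobenius}

Let $\cO$ be the completed local ring of $\cZ$ at the generic point of
$Z$. It is a discrete valuation ring with uniformizer $p$ and residue
field $k(Z)$. Put $\hF=\cO[1/p]$. As $\cO$ is \'etale over the
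completion of $R[t]_{(p)}$, the derivation $D=d/dt$ acts on $\cO$. For
the same reason, for each $y\in t^p+p\cO$ there is a unique endomorphism
$\sigma_y$ of $\cO$ which extends $\varphi$, sends $t$ to $y$, and
induces the $p$-th power map modulo $p$. We write $\sigma=\sigma_{t^p}$.
This lift commutes with $G$, and
\begin{equation}\label{taylor}
D\sigma(h)=pt^{p-1}\sigma(Dh),\qquad
\sigma_y(h)=\sum_{j\ge0}\sigma(D^jh)\frac{(y-t^p)^j}{j!}.
\end{equation}
The second formula holds because its right hand side defines an
endomorphism with the properties which characterize $\sigma_y$.

For a closed point $P$ let $\cO_P$ be the $p$-adic completion of
$R((z))$. It contains $\cO$, and
\begin{equation}\label{inter}
\cO_P\cap R[[z]][1/p]=R[[z]].
\end{equation}
Let $\sigma_P$ be the endomorphism of $\cO_P$ which extends $\varphi$
and sends $z$ to $z^p$. On $\cO$ it agrees with $\sigma_y$ for
$y=c^p+(t-c)^p$ if $P$ is finite, and with $\sigma$ if $P$ lies above
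$\infty$.

\subsection{The differential equation of the roots}

Let $W\subset\bigoplus_iR^{\Omega_i}$ consist of the vectors whose
coordinates sum to $0$ in each block $\Omega_i$. It is free of rank $r$,
and the standard bilinear form $\pair{\ }{\ }$ is perfect on $W$. For an
$R$-algebra $S$ write $W_S=W\otimes_RS$. The operators $D$ and
$\sigma_y$ act on $W_{\hF}$ coordinatewise, while $G$ acts on both
factors of the tensor product. The $G$-invariant vectors in $W_F$ form
the space
\[
E=\bigoplus_iE_i,\qquad E_i=\{h\in K(X):\ \textstyle
\sum_{x\in\Omega_i}h(x)=0\},
\]
where $h\in E_i$ is identified with $(h(x))_{x\in\Omega_i}$. We need the
following subspaces of $E$.
\begin{itemize}
\item For $0\le d\le n-1$, the space $V_d$ consists of the tuples of
  polynomials of degree at most $d$. Equivalently, the poles are bounded
  by $d\Delta$. We have $\dim V_d=md$. Put $V=V_{n-1}$.
\item For $c\in B$, the space $V^c$ consists of the tuples $(g_i)$ of
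  polynomials of degree less than $n$ such that $g_i$ vanishes on
  $f_i^{-1}(c)$. The trace of $g_i$ is a constant which vanishes at
  $t=c$, so $V^c\subseteq V$. We have $\dim V^c=r_c$.
\item The space $U$ consists of the tuples $(w_i/f_i')$ with
  $w_i\in K[X]$ of degree at most $n-2$.
\end{itemize}
If $u\in U$, then $u$ has no pole along $\Delta$, and $u\,dt$ has no
pole outside $\Delta$.

For $0\le j\le2n-2$, the sum $\sum_{x\in\Omega_i}x^j/f_i'(x)$ lies in
$\ZZZ_p$. It vanishes for $j<n-1$, and it is a unit for $j=n-1$. So $U$
is indeed contained in $E$, and it is dual to $V$ under $\pair{\ }{\ }$.
In the $i$-th block we fix dual bases
\[
u_{ib}\in\ZZZ_p[X]/f_i',\qquad g_{ib}\in\ZZZ_p[X]\qquad(1\le b\le n-1).
\]
Both families lie in $W_\cO$, so they are dual bases of $W_\cO$. Hence
\begin{equation}\label{proj}
\sum_bu_{ib}(x)g_{ib}(x')=\delta_{x,x'}-\frac1n\qquad(x,x'\in\Omega_i).
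\end{equation}

Let $\cT=\bigoplus_iE_i\otimes_K(V\cap E_i)$. For $u=(u_i)\in E$ and
$g=(g_i)\in V$ write $u\boxtimes g=\sum_iu_i\otimes g_i\in\cT$. We set
\[
\iota=\sum_{i,b}a_i\,u_{ib}\otimes g_{ib}\in\cT .
\]

\begin{Lemma}\label{okubo}
\begin{itemize}
\item[(a)] $V=\bigoplus_{c\in B}V^c$. We denote the projections by
  $\pi_c$.
\item[(b)] There are $K$-linear maps $H_c:V\to V^c$, preserving the
  blocks, such that $Dg=\sum_cH_cg/(t-c)$ for $g\in V$.
\item[(c)] If $\sum_du_d\boxtimes g_d$ is a $K$-multiple of $\iota$,
  where $u_d\in U$ and $g_d\in V$, then for all $c\in B$
\[
\sum_du_d\boxtimes H_cg_d=-\sum_d\bigl((t-c)Du_d\bigr)\boxtimes\pi_cg_d .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
We may work in one block, with polynomial $f$. If $g_c\in V^c$, then
$g_cf'/(f-c)$ is a polynomial of degree at most $n-2$, so
$g_c/(t-c)\in U$. If $\sum_cg_c/(t-c)=0$, then no summand has a finite
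pole, so all $g_c$ vanish. By counting dimensions,
$(g_c)\mapsto\sum_cg_c/(t-c)$ is an isomorphism from the external direct
sum of the $V^c$ onto $U$. As $Dg=g'/f'\in U$, we get (b).

If $\sum_cg_c=0$, then $\sum_cg_c\,dt/(t-c)$ is a differential without
poles on the $X$-line. So it vanishes, and all $g_c$ vanish. This gives
(a).

Both sides of (c) depend linearly on $\sum_du_d\boxtimes g_d$, so we may
assume that the $u_d$ and $g_d$ are dual bases. It suffices to compare
the two sides in $F\otimes_KV$ after pairing the first factor with an
arbitrary $g\in V$. The left hand side gives $1\otimes H_cg$. Since
$\pair{u_d}{g}$ is constant, we have $\pair{Du_d}{g}=-\pair{u_d}{Dg}$.
So the right hand side gives
\[
\sum_d(t-c)\pair{u_d}{Dg}\otimes\pi_cg_d
=\sum_{c'\in B}\frac{t-c}{t-c'}\otimes\pi_cH_{c'}g=1\otimes H_cg.\qedhere
\]
\end{proof}

\section{Lattices and Frobenius descent}\label{S:descent}

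\subsection{Notation and definitions}

A \emph{lattice} is a finitely generated $\cO$-submodule of $W_{\hF}$ of
rank $r$. We put $L_0=W_\cO$, and denote by $L^\vee$ the dual of a
lattice $L$ with respect to $\pair{\ }{\ }$.

A lattice $L$ defines a sheaf $\cL$ on $\cZ$. Its local sections are
those sections of the trivial bundle with fiber $W_K$ on the generic
fiber $\cZ_K$ which lie in $L$. This sheaf is coherent, and it is
reflexive because it is defined by conditions in codimension one. As
$\cZ$ is a regular surface, $\cL$ is a vector bundle. We denote its
restriction to $Z$ by $\bL$. This bundle has generic fiber $L/pL$ and
degree $0$, and the bundle attached to $L^\vee$ is its dual. Put
\[
\mu(L)=\max\{\deg S:\ S\text{ a subbundle of }\bL\}.
\]
Passing to annihilators shows that $\mu(L^\vee)=\mu(L)$.

By \eqref{inter}, the bases of the completed stalk of $\cL$ at a closed
point $P$ are the $\cO_P$-bases of $L\otimes\cO_P$ which are also bases
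of $W_{R[[z]][1/p]}$. We call them the \emph{bases of $L$ at $P$}.

\subsection{Descent}

\begin{Definition}
If $L$ is a lattice with $DL\subseteq L$, then its \emph{descent} is
$\Lambda=\{w\in W_{\hF}:\ \sigma(w)\in L\}$.
\end{Definition}

Clearly $\Lambda$ is a lattice, and it is $G$-invariant if $L$ is.

\begin{Proposition}\label{descent}
Let $\Lambda$ be the descent of a $D$-invariant lattice $L$.
\begin{itemize}
\item[(a)] $(pD)^{j-1}\Lambda\subseteq j!\,\Lambda$ for all $j\ge1$.
\item[(b)] Each $\sigma_y$ maps bases of $\Lambda$ to bases of $L$. Each
  $\sigma_P$ maps bases of $\Lambda$ at $P$ to bases of $L$ at $P$.
\item[(c)] $L^\vee$ is $D$-invariant, with descent $\Lambda^\vee$.
\end{itemize}
\end{Proposition}

\begin{proof}
By \eqref{taylor}, $\Lambda$ is invariant under $pD$. The induced map on
$\Lambda/p\Lambda$ is $k(Z)$-linear. It is nilpotent, because
$(pD)^jL_0\subseteq p^jL_0$. Hence $(pD)^r\Lambda\subseteq p\Lambda$.
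The exponent of $p$ in $j!$ is an integer which is at most
$(j-1)/(p-1)\le(j-1)/r$, and (a) follows.

Since $t$ is a separating element of $k(Z)$, we have
$W_{\hF}=\bigoplus_{i=0}^{p-1}t^i\sigma(W_{\hF})$. The operator
$\theta=tD$ satisfies
\[
\theta(t^i\sigma(w))=t^i\sigma((i+p\theta)w).
\]
Therefore the projection to the $i$-th summand is the limit of
$1-(\theta-i)^{(p-1)p^s}$ as $s\to\infty$. So it preserves $L$. As $t$
is a unit of $\cO$, we get $L=\bigoplus_it^i\sigma(\Lambda)$. Thus
$\sigma$ maps bases of $\Lambda$ to bases of $L$.

By (a) and \eqref{taylor} we have $\sigma_y(\Lambda)\subseteq L$. The
images of a basis under $\sigma$ and $\sigma_y$ have determinants of the
same valuation, so the first assertion of (b) follows. The second one
holds because $\sigma_P$ preserves $R[[z]][1/p]$. Finally, (c) follows
from the Leibniz rule and $\pair{\sigma w}{\sigma w'}=\sigma\pair{w}{w'}$.
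\end{proof}

\subsection{Degrees of subbundles}

In general $\bL$ is not the Frobenius pullback of $\bLa$, because the
local isomorphisms given by the $\sigma_P$ need not glue. They do glue
on the graded pieces of a filtration, and this suffices for the
following bound.

\begin{Proposition}\label{slope}
Let $\Lambda$ be the descent of a $D$-invariant lattice $L$. Then each
line subbundle of $\bLa$ has degree at most $\mu(L)/p$.
\end{Proposition}

\begin{proof}
For $j\in\ZZZ$ let $\bL_j$ be the subbundle of $\bL$ whose generic fiber
is the image of $L\cap p^{-j}L_0$, and define $\bLa_j$ likewise. Choose
a basis $w_1,\dots,w_r$ of $L_0$ and integers $\nu_s$ such that the
$p^{-\nu_s}w_s$ form a basis of $\Lambda$. For each $y$, the
$\sigma_y(w_s)$ form a basis of $L_0$, and the
$p^{-\nu_s}\sigma_y(w_s)$ form a basis of $L$. The generic fibers of
$\bLa_j$ and $\bL_j$ are spanned by the basis vectors with $\nu_s\le j$.

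We first show that $\deg\bL_j\ge0$. Let $\rho$ be the rank of $\bL_j$,
and let $\nu$ be the sum of those $\nu_s$ which are at most $j$. Any
other choice of $\rho$ indices gives a bigger sum. So multiplication by
$p^{-\nu}$ maps $\bigwedge^\rho L_0$ into $\bigwedge^\rho L$, and the
image modulo $p$ is the generic fiber of $\det\bL_j$. We obtain a
nonzero map from a trivial bundle to $\det\bL_j$, as required.

Let $\mathrm{Fr}$ be the absolute Frobenius of $Z$. Each $\sigma_y$
induces an isomorphism between the generic fibers of
$\mathrm{Fr}^*(\bLa_j/\bLa_{j-1})$ and $\bL_j/\bL_{j-1}$. It does not
depend on $y$, because for $w\in\Lambda\cap p^{-j}L_0$ we have
\[
\sigma_y(w)-\sigma(w)\in L\cap p^{1-j}L_0 .
\]
At a closed point $P$, the map $\sigma_P$ identifies the completed
stalks of $\mathrm{Fr}^*\bLa$ and $\bL$ by Proposition \ref{descent}(b).
It respects the filtrations, as these consist of subbundles whose
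generic fibers correspond. Hence
\[
\mathrm{Fr}^*(\bLa_j/\bLa_{j-1})\cong\bL_j/\bL_{j-1}.
\]

Now let $S\subseteq\bLa$ be a line subbundle, and choose $j$ minimal
with $S\subseteq\bLa_j$. We get a nonzero map
$\mathrm{Fr}^*S\to\bL_j/\bL_{j-1}$. The preimage in $\bL_j$ of the
saturation of its image is a subbundle of $\bL$ of degree at least
$p\deg S+\deg\bL_{j-1}\ge p\deg S$.
\end{proof}

\section{Genus $0$ condition}\label{S:genus}

We fix a closed point above $\infty$, with parameter $z$. So $z^n=1/t$
and $\sigma(z)=z^p$. This section is devoted to the following result,
which is the main step of the proof.

\begin{Proposition}\label{key}
Let $u\in U$ and $h\in V_d$, where $1\le d\le n-1$. Suppose that
\[
z^{pd}\pair{u}{\sigma h}\in R[[z]]+z^pK[[z]].
\]
Then there are a $D$-invariant lattice $L$ containing $u$ and an element
$g\in h+V_{d-1}$ such that, for each $c\in B$, the vector $\pi_cg$ lies
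in the descent of $L^\vee$.
\end{Proposition}

Let $\gamma\in W_K$ be the constant term of $z^dh$. Choose $M$ with
$p^M\gamma\in W$, and set
\[
L=p^ML_0+\sum_{j\ge0}\cO\,D^ju .
\]
As $L_0$ is $D$-invariant, this is a lattice. It is invariant under $D$
and $G$. Let $\Lambda$ be the descent of $L^\vee$. The operator $D$ acts
on the $r$-dimensional space $L/pL$, so there the span of all $D^ju$
equals the span of the first $r$ of them. Thus $L$ is generated by the
$G$-invariant vectors
\begin{equation}\label{gens}
u,\ Du,\ \dots,\ D^{r-1}u,\qquad p^Mu_{ib}.
\end{equation}

\subsection{The Wronskian estimate}

\begin{Lemma}\label{wronski}
\begin{itemize}
\item[(a)] $\mu(L)\le r^2\abs G$.
\item[(b)] Let $w$ lie in the completed stalk of $\cL^\vee$ at the
  chosen point. If the pairing of $w$ with each of the vectors
  \eqref{gens} lies in the ideal $(p,z^p)$ of $R[[z]]$, then $w$
  vanishes modulo $(p,z)$.
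\end{itemize}
\end{Lemma}

\begin{proof}
On $\cZ_K$, the vectors \eqref{gens} have poles only above $B$. Consider
a place above $c\in B$, with inertia group $I$. Write
$W_K=W_K^I\oplus W'$ with $W'$ invariant under $I$. Then $\dim W'=r_c$.
Measured in terms of $t-c$, an element of $U$ has a pole of order less
than $1$. Its component in $W_K^I$ is a Laurent series in $t-c$, so it
is a power series in $t-c$. Hence each vector \eqref{gens} has a regular
component in $W_K^I$, and its component in $W'$ has a pole of order at
most $r$. An exterior product of such vectors therefore has a pole of
order at most $rr_c$.

It follows that the exterior product of $\rho$ of the vectors
\eqref{gens} is a section of $(\bigwedge^\rho\cL)(\Gamma)$, where
$\Gamma$ is the divisor of zeros of $\prod_{c\in B}(t-c)^{rr_c}$. On $Z$
this divisor has degree $r^2\abs G$.

Let $S$ be a subbundle of $\bL$ of corank $\rho$. One of these exterior
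products has nonzero image in $\det(\bL/S)(\Gamma)$. So
$\deg S=-\deg(\bL/S)\le r^2\abs G$, and (a) follows.

For (b), choose a basis of $L$ among the vectors \eqref{gens}. Its
exterior product reduces to a nonzero $G$-invariant section of
$(\det\bL)(\Gamma)$. This section has $r^2\abs G$ zeros, and it has the
same order at each of the $\abs G/n$ points above $\infty$. So this
order is at most $nr^2$, which is less than $p$ by \eqref{hyp}. The
claim follows from Cramer's rule.
\end{proof}

\subsection{Vanishing of cohomology}

For a $G$-equivariant vector bundle on $Z$ or on $\cZ_K$, we write
$H^j_G$ for the $G$-invariant part of its cohomology. Since $p$ does not
divide $\abs G$, taking invariants is exact. Moreover, for an
equivariant bundle on $\cZ$ the number $\dim H^0_G-\dim H^1_G$ is the
same on both fibers. Indeed, it is the Euler characteristic of a direct
summand of the direct image on $\PP_R$.

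For the trivial bundle with fiber $W_K$, this summand is the trace zero
part of $\bigoplus_if_{i*}\cO_{\PP}$. The source of each $f_i$ has genus
$0$, so both $H^0_G$ and $H^1_G$ vanish.

\begin{Lemma}\label{vanish}
The groups $H^0_G$ and $H^1_G$ vanish for $\bLa$ and for its dual. For
$0\le d\le n-1$, reduction modulo $p$ maps $V_d\cap\Lambda$ onto
$H^0_G(\bLa(d\Delta))$.
\end{Lemma}

\begin{proof}
An inertia group $I$ above $\infty$ is transitive on each $\Omega_i$, so
$W_K^I=0$. The fiber of $\bLa$ at the corresponding point is the
reduction of an $I$-invariant $R$-lattice in $W_K$. As $\abs I=n$ is
prime to $p$, this fiber has no nonzero $I$-invariant vector either. So
a nonzero $G$-invariant section of $\bLa$ would vanish on $\Delta$, and
would span a line subbundle of degree at least $\abs G/n$. But by
Proposition \ref{slope}, Lemma \ref{wronski}(a) and \eqref{hyp}, each
line subbundle has degree at most $r^2\abs G/p<\abs G/n$. Thus
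$H^0_G(\bLa)=0$, and comparing Euler characteristics gives
$H^1_G(\bLa)=0$. The same argument applies to $\Lambda^\vee$, which is
the descent of $L$.

Consequently $H^1_G$ vanishes on both fibers after twisting by
$d\Delta$. Hence $\dim H^0_G(\bLa(d\Delta))=\dim V_d$. The $R$-module
$V_d\cap\Lambda$ is free of rank $\dim V_d$, and its reduction modulo
$p$ injects into this space.
\end{proof}

\begin{Lemma}\label{split}
$V\cap\Lambda=\bigoplus_{c\in B}(V^c\cap\Lambda)$.
\end{Lemma}

\begin{proof}
Let $g_c\in V^c\cap\Lambda$ with $\sum_cg_c\in p\Lambda$. By Lemma
\ref{okubo}(a) it suffices to show that each $g_c$ lies in $p\Lambda$.
Denote the reductions by $\bar g_c$, and consider the $G$-invariant
differential
\[
\omega=\sum_c\bar g_c\frac{dt}{t-c}=\sum_c\bar g_c\frac{c\,dt}{t(t-c)}
\]
with values in $\bLa$. The first expression is the reduction of a
differential without poles outside $\Delta$, because $g_c/(t-c)\in U$.
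The second expression has no pole along $\Delta$, since $\bar g_c$ has
a pole of order at most $n-1$, and $dt/t^2$ has a zero of order $n-1$.
By Serre duality and Lemma \ref{vanish} we get $\omega=0$.

Therefore $\bar g_c/(t-c)=-\sum_{c'\ne c}\bar g_{c'}/(t-c')$. The
elements of $B$ are distinct modulo $p$, so this section of $\bLa$ has
no poles at all. By Lemma \ref{vanish} it vanishes.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Choose $s\ge0$ minimal such that $p^sh+V_{d-1}$ contains an element $g$
of $\Lambda$. By Lemma \ref{split} we only need to show that $s=0$.
Suppose that $s\ge1$.

The vector $z^dg$ lies in the completed stalk of the bundle attached to
$\Lambda$. By Proposition \ref{descent}(b), $w=\sigma(z^dg)$ lies in the
completed stalk of $\cL^\vee$. In $K[[z]]$ we have the congruences
\[
w\equiv p^s\sigma(\gamma),\qquad
z^{pd}\pair{u}{\sigma h}\equiv\pair{u}{\sigma\gamma}\pmod{z^p}.
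\]
So $\pair{u}{\sigma\gamma}\in R[[z]]+z^pK[[z]]$ by assumption. This set
is invariant under $D=-n^{-1}z^{n+1}d/dz$, and $\gamma$ is constant.
Hence
\[
\pair{D^ju}{w}\equiv p^sD^j\pair{u}{\sigma\gamma},\qquad
\pair{p^Mu_{ib}}{w}\equiv p^s\pair{u_{ib}}{\sigma(p^M\gamma)}\pmod{z^p},
\]
and on the right hand sides the first $p$ coefficients lie in $pR$.
By Lemma \ref{wronski}(b), $w$ vanishes modulo $(p,z)$. By Proposition
\ref{descent}(b) the same is true for $z^dg$.

As $g$ is $G$-invariant, its reduction therefore lies in
$H^0_G(\bLa((d-1)\Delta))$. Lemma \ref{vanish} provides
$g'\in V_{d-1}\cap\Lambda$ with $g-g'\in p\Lambda$. Now $(g-g')/p$
contradicts the minimality of $s$.\qed

\section{The Frobenius trace}\label{S:proof}

We assume condition (ii) of Theorem \ref{relations} and derive (iii).
For $j\ge0$ and $y\in t^p+p\cO$ put
\[
\tau_j=\sum_{i,b}a_i\pair{u_{ib}}{\sigma(D^jg_{ib})},\qquad
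\tau(y)=\sum_{i,b}a_i\pair{u_{ib}}{\sigma_y(g_{ib})}.
\]
These elements lie in $\cO$, and the $\tau_j$ are $G$-invariant. By
\eqref{taylor},
\begin{equation}\label{tauy}
\tau(y)=\sum_{j\ge0}\tau_j\frac{(y-t^p)^j}{j!}.
\end{equation}

\subsection{Independence of the lift}

\begin{Lemma}\label{change}
If $\tau_0\in p^\nu\cO$, then $p^j\tau_j/j!\in p^{\nu+1}\cO$ for all
$j\ge1$. In particular, $\tau(y)\equiv\tau_0\pmod{p^{\nu+1}}$ for all
$y$.
\end{Lemma}

\begin{proof}
For $u\in E$ let $u^\varphi$ be obtained by applying $\varphi$ to the
coefficients of the rational functions which make up $u$. This operation
preserves $U$, and it commutes with $D$ and with multiplication by $t$.
Put
\[
[u,w]=\pair{u^\varphi}{\sigma w}\qquad(u\in E,\ w\in W_{\hF}).
\]
We have $[\lambda u,w]=[u,\lambda w]$ for $\lambda\in K$, and distinct
blocks are orthogonal. So $u\boxtimes g\mapsto[u,g]$ extends to an
additive map on $\cT$, which we write as $\kappa\mapsto[\kappa]$. Note
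that $[\iota]=\tau_0$.

We construct a decomposition
\begin{equation}\label{decomp}
p^{-\nu}\iota=\sum_{d=1}^{n-1}u_d\boxtimes g_d\qquad(u_d\in U,\ g_d\in V_d),
\end{equation}
together with $D$-invariant lattices $L_d$, such that
$u_d^\varphi\in L_d$ and all $\pi_cg_d$ lie in the descent $\Lambda_d$
of $L_d^\vee$.

Let $\cT_d$ be the span of $U\boxtimes V_d$. We use descending induction
on $d$, with the hypothesis that the remainder
$\kappa=p^{-\nu}\iota-\sum_{d'>d}u_{d'}\boxtimes g_{d'}$ lies in $\cT_d$
and satisfies $[\kappa]\in\cO$. This holds for $d=n-1$. Choose
$h\in V_d$ such that all its components have degree exactly $d$. Then
$\kappa\in u_d\boxtimes h+\cT_{d-1}$ for some $u_d\in U$. At the point
above $\infty$ we get
\[
z^{pd}\pair{u_d^\varphi}{\sigma h}\equiv z^{pd}[\kappa]
\pmod{z^pK[[z]]},
\]
and $z^{pd}[\kappa]\in R[[z]]$ by \eqref{inter}. So Proposition
\ref{key} provides $L_d$ and $g_d\in h+V_{d-1}$. As $g_d\in\Lambda_d$,
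we have $[u_d,g_d]\in\cO$. Thus $\kappa-u_d\boxtimes g_d$ satisfies the
hypothesis for $d-1$. Since $\cT_0=0$, we obtain \eqref{decomp}.

Now let $j\ge1$. The maps $u\boxtimes g\mapsto[u,D^jg]$ and
$u\boxtimes g\mapsto[u,D^{j-1}(g/(t-c))]$ also extend additively to
$\cT$. So \eqref{decomp} and Lemma \ref{okubo}(b),(c) give
\begin{align*}
p^{-\nu}\tau_j=\sum_d[u_d,D^jg_d]
&=\sum_{c,d}\Bigl[u_d,\,D^{j-1}\Bigl(\frac{H_cg_d}{t-c}\Bigr)\Bigr]\\
&=-\sum_{c,d}\Bigl[(t-c)Du_d,\,
  D^{j-1}\Bigl(\frac{\pi_cg_d}{t-c}\Bigr)\Bigr].
\end{align*}
Here $((t-c)Du_d)^\varphi\in L_d$. Also $\pi_cg_d/(t-c)\in\Lambda_d$,
because $t-c$ is a unit of $\cO$. By Proposition \ref{descent}(a), each
term of the last sum lies in $p^{1-j}j!\,\cO$. This proves the first
assertion, and the second follows from \eqref{tauy}.
\end{proof}

\subsection{Vanishing of the trace}

\begin{Lemma}\label{zero}
$\tau_j=0$ for all $j\ge0$.
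\end{Lemma}

\begin{proof}
By Lemma \ref{change} it is enough to show that $\tau_0=0$. Suppose
that $\tau_0$ has finite valuation $\nu$, and let $\bar\tau\ne0$ be the
reduction of $p^{-\nu}\tau_0$. It is $G$-invariant, so
$\bar\tau\in k(t)$. By Lemma \ref{change}, it is also the reduction of
$p^{-\nu}\tau(y)$ for each $y$.

Let $P$ be a finite closed point, with $z^e=t-c$, and take
$y=\sigma_P(t)$. The coordinates of $\sigma_P(g_{ib})$ and of
$u_{ib}\,dt/dz$ lie in $R[[z]]$. So
$z^{e-1}p^{-\nu}\tau(y)\in R[[z]]$ by \eqref{inter}. The order of
$\bar\tau$ at $P$ is a multiple of $e$, hence it is not negative. Thus
$\bar\tau$ is a polynomial. At a point above $\infty$ we likewise have
$z^{p(n-1)}p^{-\nu}\tau_0\in R[[z]]$. Therefore
\[
\deg\bar\tau\le p-p/n<p-r .
\]

Now let $c\in\ZZZ_p\setminus B$ be a Teichm\"uller element, with
reduction $\bar c\in\FFF_p$. Choose $P$ above $\bar c$, so $z=t-c$, and
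again take $y=\sigma_P(t)$. The constant terms $x(0)$ of the series
$x\in\Omega_i$ are the roots of $f_i(X)-c$, and they are distinct modulo
$p$. The automorphism $\varphi$ permutes them with $N_i(\bar c)$ fixed
points. By \eqref{proj}, the constant term of $\tau(y)$ is
\[
\sum_ia_i\sum_{x\in\Omega_i}\sum_b
u_{ib}(x(0))\,g_{ib}\bigl(\varphi(x(0))\bigr)
=\sum_ia_i(N_i(\bar c)-1)=0 .
\]
Hence $\bar\tau(\bar c)=0$. As $\abs B\le r$, the polynomial $\bar\tau$
has at least $p-r$ zeros, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{relations}}

Let $\beta_1,\dots,\beta_s$ be a basis of the $K$-span of all
$g_{ib}(x)$ with $x\in\Omega_i$. Expanding in this basis, we find
$\alpha_1,\dots,\alpha_s\in F$ such that
\[
\sum_{i,b}\sum_{x\in\Omega_i}a_i\,u_{ib}(x)\,\psi(g_{ib}(x))
=\sum_{l=1}^s\alpha_l\,\psi(\beta_l)
\]
for every $\varphi$-semilinear map $\psi:F\to\hF$. For
$\psi=\sigma\circ D^j$ the left hand side is $\tau_j$, so it vanishes by
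Lemma \ref{zero}. The field $F$ has characteristic $0$, and its field of
constants is $K$, so the Wronskian $\det(D^j\beta_l)$ is not zero. As
$\sigma$ is injective, all $\alpha_l$ vanish.

Now let $\psi$ be an automorphism of $F$ which fixes $t$ and extends
$\varphi$. Then $\psi(g_{ib}(x))=g_{ib}(\psi(x))$. By \eqref{proj} the
left hand side equals $\sum_ia_i(\chi_i(\psi)-1)$, so this number is
$0$. These automorphisms account for all of $\cC$. Thus (ii) implies
(iii), and the other implications were proved in Section
\ref{easy}.\qed

\section{Consequences and an example}

\subsection{Permutation polynomials (Theorem \ref{main})}

Suppose that $f$ permutes $\FFF_p$. By Theorem \ref{relations} with
$m=1$, each element of $\cC$ fixes exactly one root of $f(X)-t$. This is
equivalent to exceptionality, see \cite[Lemma 3.3]{GMS}. An exceptional
polynomial of degree prime to $p$ is a composition of linear polynomials
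and Dickson polynomials $D_\ell(a,X)$ of prime degree over the ground
field, see \cite[Appendix]{Mueller} and
\cite[Theorem 1.1, Corollary 1.3]{GRZ}. Finally, $D_\ell(0,X)=X^\ell$
permutes $\FFF_p$ if and only if $\ell\nmid p-1$, and for $a\ne0$ the
polynomial $D_\ell(a,X)$ permutes $\FFF_p$ if and only if
$\ell\nmid p^2-1$. The equivalence of the three conditions follows.\qed

\subsection{Independence of exponential sums (Corollary \ref{indep})}

By Theorem \ref{relations} it suffices to show that the functions
$\chi_i-1$ are orthonormal on $\cC$. We now let $\Omega_i$ denote the
set of roots in characteristic $p$. By \cite[Lemma 3.2]{GMS}, the
average of $(\chi_i-1)(\chi_j-1)$ over $\cC$ is one less than the number
of common orbits of $A$ and $G$ on $\Omega_i\times\Omega_j$. For $i=j$
there are two such orbits. So it remains to show that $G$ is transitive
on $\Omega_i\times\Omega_j$ for $i\ne j$.

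Suppose not. Then the irreducible characters $\chi_i-1$ and $\chi_j-1$
of $G$ coincide. So the two actions have the same kernel, and they
differ by an automorphism of $S_n$ which preserves the transpositions.
Such an automorphism is inner, so the $G$-sets $\Omega_i$ and $\Omega_j$
are isomorphic. As $n\ge3$, the isomorphism is unique, and therefore it
commutes with $A$. Corresponding roots $x$ and $x'$ then satisfy
$\FFF_p(x)=\FFF_p(x')$. They have the same pole, so
$x'=\alpha x+\beta$ with $\alpha,\beta\in\FFF_p$, contrary to the
assumption.\qed

\subsection{Fields which are not prime (Proposition \ref{example})}

Let $Q=n/2\ge8$, and choose $\alpha\in\FFF_Q^\star$ with $\alpha^3\ne1$.
Put $\lambda=\alpha+\alpha^{-2}\ne0$ and
\[
f(X)=(X^Q+\alpha X)(X^Q+\alpha^{-2}X)
=X^{2Q}+\lambda X^{Q+1}+\alpha^{-1}X^2 .
\]
On $\FFF_{Q^3}$ this polynomial acts as a monomial composed with two
linear maps. That is a familiar source of permutations, and our only
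point is the small degree. For $x\in\FFF_{Q^3}$ set $y=x^Q+\alpha x$ and
$w=y^{Q+1}$. Then $y^{Q^2}+\alpha y^Q=x+\alpha^2x^Q$, so
\[
\alpha^2f(x)=w^{Q^2}+\alpha w .
\]
The maps $x\mapsto y$ and $w\mapsto w^{Q^2}+\alpha w$ are bijective
because $\alpha^3\ne1$. The map $y\mapsto w$ is bijective because $Q+1$
is prime to $Q^3-1$. So $f$ permutes $\FFF_{Q^3}$, which has $n^3/8$
elements.

On the other hand,
\[
\frac{f(X+Y)-f(X)}{Y}=\lambda(X^Q+XY^{Q-1})+\frac{f(Y)}{Y}.
\]
After substituting $X=TY$ and dividing by $\lambda Y^Q$, this becomes
\[
T^Q+T+1+\lambda^{-1}\bigl(Y^{Q-1}+\alpha^{-1}Y^{1-Q}\bigr).
\]
The last term has a pole of order $Q-1$ at $Y=\infty$, and $Q-1$ is
prime to $Q$. So this polynomial in $T$ is irreducible over
$\overline{\FFF}_2(Y)$. The polynomial $(f(X+Y)-f(X))/Y$ has constant
leading coefficient in $X$, hence it is absolutely irreducible. Thus $f$
is not exceptional.\qed

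\begin{thebibliography}{GMS03}

\bibitem[BB15]{BB}
D.~Batenkov, G.~Binyamini, \textit{Uniform upper bounds for the
cyclicity of the zero solution of the Abel differential equation},
J. Differential Equations (2015), \textbf{259}, 5769--5781.

\bibitem[CG18]{CG}
J.~S. Chahal, S.~R. Ghorpade, \textit{Carlitz--Wan conjecture for
permutation polynomials and Weil bound for curves over finite fields},
Finite Fields Appl. (2018), \textbf{54}, 366--375.

\bibitem[CD94]{CD}
G.~Christol, B.~Dwork, \textit{Modules diff\'erentiels sur des
couronnes}, Ann. Inst. Fourier (1994), \textbf{44}, 663--701.

\bibitem[Coh70]{Cohen}
S.~D. Cohen, \textit{The distribution of polynomials over finite
fields}, Acta Arith. (1970), \textbf{17}, 255--271.

\bibitem[DL63]{DL}
H.~Davenport, D.~J. Lewis, \textit{Notes on congruences (I)}, Quart. J.
Math. Oxford (1963), \textbf{14}, 51--60.

\bibitem[Fan26]{Fan}
X.~Fan, \textit{A complete classification of exceptional polynomials
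over finite fields}, preprint (2026), arXiv:2608.27255.

\bibitem[Fri70]{Fried}
M.~Fried, \textit{On a conjecture of Schur}, Michigan Math. J. (1970),
\textbf{17}, 41--55.

\bibitem[FGS93]{FGS}
M.~Fried, R.~M. Guralnick, J.~Saxl, \textit{Schur covers and Carlitz's
conjecture}, Israel J. Math. (1993), \textbf{82}, 157--225.

\bibitem[Ful69]{Fulton}
W.~Fulton, \textit{Hurwitz schemes and irreducibility of moduli of
algebraic curves}, Ann. of Math. (1969), \textbf{90}, 542--575.

\bibitem[Gat91]{Gathen}
J.~von zur Gathen, \textit{Values of polynomials over finite fields},
Bull. Austral. Math. Soc. (1991), \textbf{43}, 141--146.

\bibitem[Gro71]{SGA1}
A.~Grothendieck, \textit{Rev\^etements \'etales et groupe fondamental
(SGA1)}, Lecture Notes in Math. 224, Springer--Verlag (1971).

\bibitem[GMS03]{GMS}
R.~M. Guralnick, P.~M\"uller, J.~Saxl, \textit{The rational function
analogue of a question of Schur and exceptionality of permutation
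representations}, Mem. Amer. Math. Soc. (2003), \textbf{162}(773).
Numbering as in the arXiv version of January 2002.

\bibitem[GRZ10]{GRZ}
R.~M. Guralnick, J.~E. Rosenberg, M.~E. Zieve, \textit{A new family of
exceptional polynomials in characteristic two}, Ann. of Math. (2010),
\textbf{172}, 1361--1390.

\bibitem[GTZ07]{GTZ}
R.~M. Guralnick, T.~J. Tucker, M.~E. Zieve, \textit{Exceptional covers
and bijections on rational points}, Int. Math. Res. Not. (2007), article
rnm004.

\bibitem[Kat70]{Katz}
N.~M. Katz, \textit{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES (1970),
\textbf{39}, 175--232.

\bibitem[Lan75]{Langton}
S.~G. Langton, \textit{Valuative criteria for families of vector bundles
on algebraic varieties}, Ann. of Math. (1975), \textbf{101}, 88--110.

\bibitem[Mul93]{Mullen}
G.~L. Mullen, \textit{Permutation polynomials over finite fields}, in
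\textit{Finite Fields, Coding Theory, and Advances in Communications and
Computing}, Dekker, New York (1993), 131--151.

\bibitem[M\"ul97]{Mueller}
P.~M\"uller, \textit{A Weil-bound free proof of Schur's conjecture},
Finite Fields Appl. (1997), \textbf{3}, 25--32.

\bibitem[Sch23]{Schur}
I.~Schur, \textit{\"Uber den Zusammenhang zwischen einem Problem der
Zahlentheorie und einem Satz \"uber algebraische Funktionen}, S.-B.
Preuss. Akad. Wiss., Phys.--Math. Klasse (1923), 123--134.

\bibitem[Wan93]{Wan}
D.~Wan, \textit{A $p$-adic lifting lemma and its applications to
permutation polynomials}, in \textit{Finite Fields, Coding Theory, and
Advances in Communications and Computing}, Dekker, New York (1993),
209--216.

\bibitem[Zie13]{Zieve}
M.~E. Zieve, \textit{Exceptional polynomials}, Section 8.4 in G.~L.
Mullen, D.~Panario, eds., \textit{Handbook of Finite Fields}, CRC Press
(2013).

\end{thebibliography}
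\end{document}
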